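# The second fundamental theorem for the orthosymplectic Lie superalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehrer and Zhang proved that inner products and super Pfaffians generate the vector invariants of $\mathfrak{osp}(m|2n)$. We strengthen this to an explicit presentation, minimal for $n\ge1$, valid for any number of even and odd vectors. It includes a closed formula for the product of two super Pfaffians. We also present the category of tensor representations of $\mathfrak{osp}(m|2n)$ by adjoining one generator to the Brauer category, solving a problem of Lehrer and Zhang. A presentation for the quantum supergroup follows.

## 1. Results

We work over $\mathbb C$. Let $V=\mathbb C^{m|2n}$ be an orthosymplectic superspace with $m\ge1$, and put
$$\mathfrak g=\mathfrak{osp}(V),\qquad a=2n+1,\qquad d=m-2n,\qquad \rho=(a^m),\qquad r_0=am.$$
For a finite-dimensional space $E$, write
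$$R(E)=\operatorname{Sym}(V\otimes E)^{\mathfrak g}=R^+(E)\oplus R^-(E),$$
where $\mathrm O(V_{\bar0})$ acts trivially on $R^+$ and by the determinant on $R^-$. Thus $R^+$ is the algebra of $\mathrm{OSp}(V)$-invariants. The space $E$ is purely even unless we say otherwise, and we often omit it from the notation.

Let $A=\operatorname{Sym}(\operatorname{Sym}^2E)$, with generators $q(u,v)$ of degree 2. For a tuple $x$ of vectors in $E$, put $D(x)=\det(q(x_i,x_j))$, with $D(\varnothing)=1$. Write $S_\lambda$ for the Schur functors. We realise $\Gamma=S_\rho E$, placed in degree $r_0$, as the span of the elements
$$\omega(x)=(x_1\wedge\dots\wedge x_m)^a\in\operatorname{Sym}^a(\Lambda^mE),\qquad x\in E^m.$$

### 1.1 Previous results

We use three known theorems.

**(K1)** The inner products give a surjection $A\to R^+$. Its kernel $I$ is generated by the elements $D(z)^{n+1}$, $z\in E^{m+1}$, which span $S_{((a+1)^{m+1})}E$. See Sergeev [S], Lehrer–Zhang [LZ2, LZ3] and Deligne–Lehrer–Zhang [DLZ]. The form stated here also follows from [LZ1, Theorem 2.5] and Abeasis's description [Ab] of the $\mathrm{GL}(E)$-stable ideals of $A$.

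**(K2)** There are *super Pfaffians* $\Omega(x)\in R^-(E)$, polynomial in $x\in E^m$ and natural in $E$, such that
$$\Omega(x)^2=D(x)^a,\qquad \Omega(xg)=\det(g)^a\,\Omega(x)\quad(g\in \mathrm{GL}_m).$$
Modulo the odd variables, $\Omega(x)$ is the $a$-th power of the determinant of the even coordinates of $x$. See [S], [LZ1, Theorem 3.5] and [DLZ].

**(K3)** The $\Omega(x)$ generate $R^-$ as an $R^+$-module. This is the main theorem of [LZ1] (Theorem 4.5).

The relations among inner products alone were studied further by Y. Zhang [Z] and Coulembier [C]. For $n=0$, all relations in $R$ are classical [W]. To my knowledge, the relations involving super Pfaffians have not been determined for general $m$ and $n$.

Let $\mathcal T$ be the category with objects $r\ge0$ and morphism spaces $\mathcal T(r,s)=\operatorname{Hom}_{\mathfrak g}(V^{\otimes r},V^{\otimes s})$. For $n=0$, Lehrer and Zhang [LZ4] presented $\mathcal T$ as an "enhanced Brauer category". In [LZ5] they predict such a presentation in general, and remark that one exists for $m=1$. The general case is also left open in [LZ6, §7].

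### 1.2 The algebra of invariants

For $x,y\in E^m$, form the $m\times m$ matrices
$$P=(q(x_i,x_j)),\qquad B=(q(x_i,y_j)),\qquad C=(q(y_i,y_j)),$$
and put
$$G(t)=\det\begin{pmatrix}P&B\\-tB^{\mathsf T}&(1-t)C\end{pmatrix}.$$
Writing $[t^k]$ for the coefficient of $t^k$, define
$$\Phi(x,y)=\det B\cdot\sum_{k=0}^n[t^k]\sum_{j=0}^n\binom{-1/2}{j}G(0)^{n-j}\bigl(G(t)-G(0)\bigr)^j\ \in A.\tag{1}$$
For $n=0$ this is $\det B$. For $n=1$ it is
$$\tfrac12\det B\,\bigl((m+2)\det P\det C-\operatorname{tr}(\operatorname{adj}(C)B^{\mathsf T}\operatorname{adj}(P)B)\bigr).$$
For $u\in E$, let $\partial_j^u$ denote the derivative with respect to $x_j$ in the direction $u$.

**Theorem A.** *Let $F=\operatorname{Sym}(\operatorname{Sym}^2E\oplus\Gamma)$. Let $J$ be the kernel of the surjection $F\to R$ that extends $A\to R^+$ and sends $\omega(x)$ to $\Omega(x)$.*

1. *The ideal $J$ is generated by the following three families:*
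$$D(z)^{n+1}\qquad(z\in E^{m+1}),\tag{D}$$
$$\sum_{j=1}^m q(x_i,x_j)\,\partial_j^u\omega(x)-a\,q(x_i,u)\,\omega(x)\qquad(x\in E^m,\ u\in E,\ 1\le i\le m),\tag{L}$$
$$\omega(x)\omega(y)-\Phi(x,y)\qquad(x,y\in E^m).\tag{Q}$$

2. *The elements* (L) *span $S_{(a+1,a^{m-1},1)}E$, and give an exact sequence*
$$A\otimes S_{(a+1,a^{m-1},1)}E\longrightarrow A\otimes\Gamma\longrightarrow R^-\longrightarrow0.$$

3. *Let $n\ge1$, and let $F_+$ be the ideal of elements of positive degree. For $m\ge2$ the presentation is minimal:*
$$J/F_+J\cong S_{((a+1)^{m+1})}E\ \oplus\ S_{(a+1,a^{m-1},1)}E\ \oplus\ \operatorname{Sym}^2\Gamma.$$
*For $m=1$ the family* (D) *is redundant, and the formula holds without its first summand.*

*These statements also hold when $E$ is a superspace, each family being read as the polynomial functor that it spans.*

### 1.3 The tensor category

Let $\mathcal B$ be the Brauer category with loop value $d$. For a polynomial functor $Y$, call the weight $(1^r)$ subspace of $Y(\mathbb C^r)$ its *multilinear part* in degree $r$. The multilinear parts of $A$ and $R$ are $\mathcal B(0,r)$ and $\mathcal T(0,r)$; here a product of $q(e_i,e_j)$'s is read as a matching. The multilinear part of $\Gamma$ is the simple $\mathfrak S_{r_0}$-module $H$ of shape $\rho$.

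We shall see that $\Phi$ defines a natural linear map $\Gamma\otimes\Gamma\to A$. On multilinear parts it gives an explicit map
$$\varphi:H\otimes H\to\mathcal B(0,2r_0).$$

Let $\mathcal P$ be the strict symmetric monoidal linear category obtained from $\mathcal B$ by adjoining morphisms $\gamma:0\to r_0$, depending linearly on $\gamma\in H$, subject to:

- **(P1)** $\sigma\circ\gamma=\sigma(\gamma)$ for $\sigma\in\mathfrak S_{r_0}$;
- **(P2)** joining two legs of $\gamma$ by a cap gives zero;
- **(P3)** $\gamma\otimes\gamma'=\varphi(\gamma,\gamma')$.

Since $H$ is simple, a single nonzero $\gamma$ suffices as the new generator.

**Theorem B.** *The Brauer functor $\mathcal B\to\mathcal T$ and the super Pfaffians define an isomorphism of symmetric monoidal categories $\mathcal P\cong\mathcal T$.*

In particular, $\operatorname{End}_{\mathfrak g}(V^{\otimes r})=\mathcal P(r,r)$ for every $r$. Neither (D) nor (L) has to be imposed in $\mathcal P$. For $n=0$ we recover the theorem of [LZ4]. Section 7 gives the quantum consequence.

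The idea of both proofs is to show that any missing relation is killed by a power of an $m\times m$ Gram determinant. The action of Howe's dual Lie algebra then rules out such torsion.

## 2. Preliminaries

### 2.1 Polynomial functors

A sequence of finite-dimensional $\mathfrak S_r$-modules $Y_r$ defines a polynomial functor
$$Y(E)=\bigoplus_r(Y_r\otimes E^{\otimes r})_{\mathfrak S_r},$$
whose multilinear parts are the $Y_r$. This formula also defines evaluation on superspaces, which is exact and respects tensor products and symmetric powers.

The functor $R$ corresponds to the spaces $(V^{\otimes r})^{\mathfrak g}$. These are purely even, because $-1$ lies in the connected group $\mathrm{Sp}(V_{\bar1})$. It therefore suffices to prove Theorem A for all even $E$.

By the first fundamental theorem for $\mathrm{SL}_m$, a polynomial map $f$ on $E^m$ with $f(xg)=\det(g)^af(x)$ is a linear function of $\omega(x)$. Hence $\omega(x)\mapsto\Omega(x)$ defines a map $\Gamma\to R^-$. It is injective because $\Gamma$ is a simple functor.

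An even element of $\operatorname{Sym}(V\otimes E)$ that is nonzero modulo the odd variables becomes a unit when we invert the nonzero polynomials in the even variables. So $\Omega(x)$ is not a zero divisor when $x$ is linearly independent.

### 2.2 Howe's operators

We use the action of $\mathfrak{sp}_{2N}$ from [H], in the diagrammatic form found in [SS]. Let $r\mapsto Y_r$ be a linear functor from $\mathcal B$ to finite-dimensional vector spaces. The space $Y(\mathbb C^N)$ carries the matrix units $\mathcal E_{ij}$ of $\mathfrak{gl}_N$ and the operators
$$q_{ij}[y\otimes w]=[(\mathrm{id}\otimes\mathrm{cup})y\otimes w\otimes e_i\otimes e_j],$$
$$\Delta_{ij}[y\otimes w_1\cdots w_r]=\sum_{s\ne t}e_i^*(w_s)\,e_j^*(w_t)\,[\mathrm{cap}_{st}\,y\otimes w_1\cdots\widehat{w_s}\cdots\widehat{w_t}\cdots w_r].$$
The $q_{ij}$ commute with one another, as do the $\Delta_{ij}$. Put $\tilde{\mathcal E}_{ij}=\mathcal E_{ij}+\frac d2\delta_{ij}$. Separating the terms in which a cap meets one or both ends of the new cup gives
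$$[\Delta_{ij},q_{kl}]=\delta_{ik}\tilde{\mathcal E}_{lj}+\delta_{il}\tilde{\mathcal E}_{kj}+\delta_{jk}\tilde{\mathcal E}_{li}+\delta_{jl}\tilde{\mathcal E}_{ki}.$$
Thus $q_{ij},\tilde{\mathcal E}_{ij},\Delta_{ij}$ define an action of $\mathfrak{sp}_{2N}$, natural in $Y$. In particular, $A$, $I$ and $R^\pm$ are $\mathfrak{sp}_{2N}$-modules, on which $q_{ij}$ is multiplication by $q(e_i,e_j)$.

The next lemma is a standard consequence of unitarity.

**Lemma 1.** *Let $v\neq0$ lie in an $\mathfrak{sp}_{2N}$-module, and let $k\le N$. Suppose that $\Delta_{ij}v=0$ and $\mathcal E_{ij}v=c\,\delta_{ij}v$ for $i,j\le k$, where $c$ is an integer with $d+2c\ge k$. Then $A(\mathbb C^k)v$ is a simple $\mathfrak{sp}_{2k}$-module, and is free of rank one over $A(\mathbb C^k)$.*

*Proof.* Put $d'=d+2c$. Let $Z$ be the $\mathfrak{sp}_{2k}$-module induced from the character $\Delta_{ij}\mapsto0$, $\tilde{\mathcal E}_{ij}\mapsto\frac{d'}2\delta_{ij}$. By the PBW theorem, $Z$ is free of rank one over $A(\mathbb C^k)$ and surjects onto $A(\mathbb C^k)v$. It suffices to show that $Z$ is simple.

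Ordinary inner products and Laplacians give an action of $\mathfrak{sp}_{2k}$ on polynomials in $k$ vectors of Euclidean $d'$-space. The module $Z$ maps to this one by $1\mapsto1$. The map is injective, since the inner products of $k\le d'$ vectors are algebraically independent.

A nonzero submodule of $Z$ is graded, so it contains a nonzero homogeneous polynomial $f(q_{ij})$. Then $\bar f(\Delta_{ij})f(q_{ij})$ is the squared Fischer norm of that polynomial, a positive constant. So the submodule is all of $Z$. ∎

**Lemma 2.** *Let $K$ be a polynomial functor such that, for every $N$, the action of the $\mathcal E_{ij}$ on $K(\mathbb C^N)$ extends to an $\mathfrak{sp}_{2N}$-action with the relations above. Assume that:*

- *every constituent $S_\lambda$ of $K$ satisfies $\lambda\supseteq\rho$;*
- *for $N\ge m$, every element of $K(\mathbb C^N)$ is killed by a power of $D(e_1,\dots,e_m)$.*

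*Then $K=0$.*

*Proof.* Suppose not. Let $S_\lambda$ be a constituent of least degree $r$, and take $N=m+r$. The restriction of $S_\lambda\mathbb C^N$ to $\mathrm{GL}_m\times\mathrm{GL}_r$ contains
$$S_\rho\mathbb C^m\otimes S_{\lambda/\rho}\mathbb C^r\ne0.$$
A nonzero vector $v$ in this subspace satisfies $\mathcal E_{ij}v=a\,\delta_{ij}v$ for $i,j\le m$. The $\Delta_{ij}$ lower degree, so they kill $v$. Since $d+2a=m+2n+2\ge m$, Lemma 1 shows that no power of $D(e_1,\dots,e_m)$ kills $v$. This is a contradiction. ∎

By the Littlewood–Richardson rule, every subquotient of $A\otimes\Gamma$ satisfies the first hypothesis of Lemma 2.

## 3. The relations hold

The family (D) vanishes in $R$ by (K1). By naturality, it suffices to check the other two families when the vectors involved form a basis of $E$.

### 3.1 The relation (L)

We have
$$\partial_j^uD(x)=2\sum_k\operatorname{adj}(P)_{jk}\,q(x_k,u).\tag{2}$$
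Apply $\sum_jP_{ij}\partial_j^u$ to $\Omega(x)^2=D(x)^a$. This gives
$$2\Omega(x)\sum_jP_{ij}\,\partial_j^u\Omega(x)=2a\,q(x_i,u)D(x)^a=2a\,q(x_i,u)\,\Omega(x)^2.$$
Cancelling $2\Omega(x)$ shows that (L) vanishes in $R$.

Let $L\subset\operatorname{Sym}^2E\otimes\Gamma$ be the span of (L). Permuting the $x_j$ reduces to the case $i=1$. So $L$ is generated as a functor by the element $\ell$ with $i=1$, $x=(e_1,\dots,e_m)$ and $u=e_{m+1}$. This element is nonzero and has weight $(a+1,a^{m-1},1)$. Pieri's rule gives
$$\operatorname{Sym}^2\otimes\, S_\rho=S_{(a+2,a^{m-1})}\oplus S_{(a+1,a^{m-1},1)}\oplus S_{(a^m,2)},$$
where the last term is absent if $a=1$.

The weight of $\ell$ does not occur in the last summand. The first summand injects into $R$, since its highest weight vector maps to $q_{11}\Omega(e_1,\dots,e_m)\ne0$. Hence $L=S_{(a+1,a^{m-1},1)}E$.

### 3.2 The relation (Q)

Invert $G(0)=\det P\det C$, and put $S=C-B^{\mathsf T}P^{-1}B$. Taking a Schur complement gives
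$$\frac{G(t)}{G(0)}=\det(1-tC^{-1}S)=\det\bigl((1-t)1+tC^{-1}B^{\mathsf T}P^{-1}B\bigr).\tag{3}$$
Let $h(t)=(G(t)/G(0))^{-1/2}$, a power series with constant term 1. Since $t$ divides $G(t)-G(0)$, definition (1) says that
$$\Phi(x,y)=\det B\cdot G(0)^n\sum_{k=0}^n[t^k]h(t).\tag{4}$$
From (3) and (4) we obtain the following identities in $A$:
$$\Phi(xg,y)=\det(g)^a\Phi(x,y),\qquad\Phi(x,y)=\Phi(y,x),\qquad\Phi(x,x)=D(x)^a.\tag{5}$$
For the second one, note that $C^{-1}B^{\mathsf T}P^{-1}B$ and $P^{-1}BC^{-1}B^{\mathsf T}$ have the same characteristic polynomial. By §2.1, $\Phi$ defines a natural map $\operatorname{Sym}^2\Gamma\to A$. Hence (Q) spans a copy of $\operatorname{Sym}^2\Gamma$ in $F$.

**Proposition 3.** *In $R$ we have $\Omega(x)\Omega(y)=\Phi(x,y)$.*

*Proof.* Let $(x,y)$ be a basis of $E$. We work in $\operatorname{Sym}(V\otimes E)$ with the nonzero polynomials in the even variables inverted. For $\xi\in\mathbb C^m$,
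$$\xi^{\mathsf T}S\xi=D\Bigl(x,\sum_i\xi_iy_i\Bigr)\Big/D(x).$$
By (K1), $(\xi^{\mathsf T}S\xi)^{n+1}=0$ identically in $\xi$.

For symmetric matrices $U,S$ over a commutative $\mathbb Q$-algebra, Wick's formula reads
$$\det(1-tUS)^{-1/2}=\sum_{k\ge0}\frac{t^k}{4^k\,k!^2}\,(\partial_\xi^{\mathsf T}U\partial_\xi)^k(\xi^{\mathsf T}S\xi)^k.$$
Indeed, for real matrices with $U$ positive definite, both sides expand the mean of $\exp(t\xi^{\mathsf T}S\xi/2)$ under the centred Gaussian with covariance $U$. The coefficients on both sides are polynomials in the matrix entries, so the identity holds in general.

Taking $U=C^{-1}$ shows that here $h(t)$ is a polynomial of degree at most $n$. We may therefore set $t=1$ in $h(t)^2G(t)=G(0)$. Since $G(1)=(\det B)^2$, equation (4) gives
$$\Phi(x,y)^2=G(1)\,G(0)^{2n}h(1)^2=G(0)^a=\bigl(\Omega(x)\Omega(y)\bigr)^2.$$

Let $X,Y$ be the matrices of even coordinates of $x,y$. Modulo the odd variables, $P,B,C$ become $X^{\mathsf T}X$, $X^{\mathsf T}Y$, $Y^{\mathsf T}Y$, and $S$ becomes zero. So $\Phi(x,y)$ and $\Omega(x)\Omega(y)$ both reduce to $(\det X\det Y)^a$. Their sum is therefore a unit. Since their squares agree, they are equal. ∎

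## 4. Completeness of the relations

We first prove Theorem A(2). Put
$$M=(A\otimes\Gamma)/AL,\qquad K=\ker(M\to R^-).$$
The map $M\to R^-$ is surjective by (K3). We show that $K=0$ by applying Lemma 2. Let $E=\mathbb C^N$ with $N\ge m$, and put $e=(e_1,\dots,e_m)$.

**Step 1: $K$ is an $\mathfrak{sp}_{2N}$-module.** Identify $A\otimes\Gamma$ with the module induced from $\Gamma$, with the $\Delta_{ij}$ acting on $\Gamma$ by zero. By (K3), $R^-$ vanishes below degree $r_0$, so the $\Delta_{ij}$ kill the super Pfaffians. Hence $A\otimes\Gamma\to R^-$ is a map of $\mathfrak{sp}_{2N}$-modules.

The space $\Delta_{ij}L$ lies in its kernel and has degree $r_0$. Since $\Gamma$ injects into $R^-$, we get $\Delta_{ij}L=0$. As $L$ is also $\mathfrak{gl}_N$-stable, $AL$ is a submodule. So $M$ and $K$ are $\mathfrak{sp}_{2N}$-modules.

**Step 2: $M[D(x)^{-1}]$ is generated by $\omega(x)$.** Multiply the relations (L) by $\operatorname{adj}(P)$ and use (2). This gives
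$$2D(x)\,\partial_j^u\omega(x)=a\,(\partial_j^uD(x))\,\omega(x)\quad\text{in }M,$$
for all $x$, $u$ and $j$. Hence, for $x,y\in E^m$,
$$2D(x+ty)\,\frac{d}{dt}\omega(x+ty)=a\Bigl(\frac{d}{dt}D(x+ty)\Bigr)\omega(x+ty)\quad\text{in }M[t].$$
For linearly independent $x$, we solve this differential equation in $M[D(x)^{-1}][[t]]$:
$$\omega(x+ty)=\Bigl(\frac{D(x+ty)}{D(x)}\Bigr)^{a/2}\omega(x).\tag{6}$$
The left side is a polynomial in $t$, and (6) shows that each of its coefficients is a multiple of $\omega(x)$. So $\omega(x+y)$ is a multiple of $\omega(x)$ for every $y$.

**Step 3: a determinantal consequence.** Put $x'=(x_1,\dots,x_{m-1})$ and take $y=(0,\dots,0,u)$. Write
$$D(x+ty)/D(x)=(1+\beta t)^2+\alpha t^2.$$
The Desnanot–Jacobi identity for the Gram matrix of $(x',x_m,u)$ gives
$$\alpha=D(x')D(x,u)/D(x)^2.$$
Now expand:
$$\bigl((1+\beta t)^2+\alpha t^2\bigr)^{a/2}=\sum_{k\ge0}\binom{a/2}{k}\alpha^kt^{2k}(1+\beta t)^{a-2k}.$$
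The terms with $k\le n$ are polynomials of degree at most $a$. The coefficient of $t^{a+1}$ is therefore $\binom{a/2}{n+1}\alpha^{n+1}$. This binomial coefficient is nonzero because $a$ is odd.

For our choice of $y$, the left side of (6) has degree at most $a$ in $t$. Together with Step 2, this gives
$$\bigl(D(x')D(x,u)\bigr)^{n+1}M[D(x)^{-1}]=0.\tag{7}$$

**Step 4: $I$ kills $M[D(e)^{-1}]$.** Let $\mathfrak m$ be a maximal ideal of $A$ not containing $D(e)$. It corresponds to a symmetric form on $E$ of rank at least $m$. So the pairs $(x,u)$ with $D(x)D(x')\notin\mathfrak m$ form a dense open subset of $E^{m+1}$.

For these pairs, (7) shows that $D(x,u)^{n+1}$ kills $M_{\mathfrak m}$. By density, these elements have the same linear span as the whole family (D). Hence $IM_{\mathfrak m}=0$ by (K1). As $\mathfrak m$ was arbitrary, the claim follows.

**Step 5: conclusion.** By Steps 2 and 4, multiplication by $\omega(e)$ is a surjection
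$$R^+[D(e)^{-1}]\longrightarrow M[D(e)^{-1}].$$
Its composite with the map to $R^-[D(e)^{-1}]$ is multiplication by $\Omega(e)$, which is injective. Hence $K[D(e)^{-1}]=0$. Lemma 2 now gives $K=0$, proving Theorem A(2).

For Theorem A(1), let $\bar F$ be the quotient of $F$ by (D), (L) and (Q). By (Q), it is generated as an $A$-module by $1$ and $\Gamma$. So there are surjections
$$(A/I)\oplus M\longrightarrow\bar F\longrightarrow R.$$
Their composite is an isomorphism by (K1) and part (2). Therefore $\bar F\cong R$. ∎

## 5. Minimality

Let $n\ge1$, so that $r_0\ge3$. Then $\operatorname{Sym}^2E$ and $\Gamma$ are the components of least positive degree in $R^+$ and $R^-$ respectively, and they generate $R$ minimally.

Give $F$ a second grading by the parity of the number of factors from $\Gamma$. The families (D) and (Q) are even, and (L) is odd.

- The family (L) has degree $r_0+2$. The odd part of $F_+J$ lies in strictly larger degrees. So $L$ injects into $J/F_+J$.
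- Under $F\to F/(\operatorname{Sym}^2E)=\operatorname{Sym}\Gamma$, the families (D) and (L) map to zero, and the span of (Q) maps isomorphically onto $\operatorname{Sym}^2\Gamma$. The ideal $F_+J$ maps into $\operatorname{Sym}^{\ge3}\Gamma$. So a linear combination of our relations that lies in $F_+J$ has no (Q)-component.
- The family (D) has degree
$$(a+1)(m+1)=2r_0+2-(a-1)(m-1).$$
For $m\ge2$ this is less than $2r_0+2$. The even parts of $F_+\cdot(\mathrm L)$ and $F_+\cdot(\mathrm Q)$ lie in degrees at least $2r_0+2$. So the even part of $F_+J$ vanishes in the degree of (D).

This proves Theorem A(3) for $m\ge2$.

Now let $m=1$. Multiplying (L) by $\omega(y)$ and applying (Q) shows that the ideal generated by (L) and (Q) contains
$$\theta=q(x,x)\,\partial_1^u\Phi(x,y)-a\,q(x,u)\,\Phi(x,y).$$
This element lies in the degree $2a+2$ component of $I$, which is the simple functor $S_{(a+1,a+1)}$. It remains to show that $\theta\ne0$ for some $x,y,u$. For $m=1$, formula (1) reads
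$$\Phi=B\sum_{k=0}^n4^{-k}\binom{2k}{k}(PC)^{n-k}(PC-B^2)^k.$$
Take $u=y$ and evaluate at a form for which $x,y$ are orthonormal. Then $\theta$ takes the value $\sum_{k\le n}4^{-k}\binom{2k}{k}\ne0$. So (D) is redundant, and Theorem A is proved. ∎

## 6. Proof of Theorem B

The map $\Gamma\to R^-$ identifies $H$ with the multilinear part of $R^-$ in degree $r_0$. Relation (P1) holds in $\mathcal T$ by naturality. Relation (P2) holds because $R^-$ vanishes in degree $r_0-2$. Relation (P3) holds by Proposition 3. So there is a symmetric monoidal functor $\mathcal P\to\mathcal T$.

Cups and caps identify morphisms $r\to s$ with morphisms $0\to r+s$ in both categories. It therefore suffices to show that $X_r:=\mathcal P(0,r)$ maps isomorphically onto $\mathcal T(0,r)$ for every $r$.

**Step 1: spanning.** By naturality of the symmetry and the interchange law, $X_r$ is spanned by morphisms
$$b\circ(\gamma_1\otimes\dots\otimes\gamma_s),$$
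where $b$ is a Brauer diagram. By (P3) we may take $s\le1$. If $s=1$, then by (P2) we may assume that $b$ has no caps. In particular, $X_r$ is finite-dimensional.

The defining relations preserve the parity of $s$. So the polynomial functor $X$ attached to $(X_r)$ splits as $X^+\oplus X^-$, and we have surjections
$$A\to X^+\to R^+,\qquad A\otimes\Gamma\to X^-\to R^-.$$
By §2.2, the spaces $X^\pm(\mathbb C^N)$ are $\mathfrak{sp}_{2N}$-modules, and the maps $A\to X^+$ and $X^\pm\to R^\pm$ are equivariant.

The tensor product of $\mathcal P$ makes $X(E)$ a commutative algebra, and $X\to R$ is an algebra map. By (P3), multiplication and $\Phi$ define the same map $\Gamma\otimes\Gamma\to X$, since they agree on multilinear parts. Using (5), we obtain
$$\omega(x)\omega(y)=\Phi(x,y),\qquad\omega(x)^2=D(x)^a\qquad\text{in }X(E).\tag{8}$$

**Step 2: $X^+\cong R^+$.** Let $I'=\ker(A\to X^+)$, so that $I'\subseteq I$. Take $E=\mathbb C^{m+1}$, $x=(e_1,\dots,e_m)$ and $y=(e_1,\dots,e_{m-1},e_{m+1})$. By (8),
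$$\Phi(x,y)^2-D(x)^aD(y)^a\in I'(E).$$
This element is nonzero. Indeed, on the diagonal forms $\operatorname{diag}(1,\dots,1,s)$ the product $D(x)^aD(y)^a$ restricts to $s^a$, which is not the square of a polynomial.

By (K1), $I(E)=A(E)v$, where $v=D(e_1,\dots,e_{m+1})^{n+1}$. The vector $v$ has least degree in $I(E)$, so the $\Delta_{ij}$ kill it. It also satisfies $\mathcal E_{ij}v=(2n+2)\delta_{ij}v$, and
$$d+2(2n+2)=m+2n+4\ge m+1.$$
By Lemma 1, $I(E)$ is a simple $\mathfrak{sp}_{2m+2}$-module. Its nonzero submodule $I'(E)$ therefore contains $v$. By naturality, $I'$ contains all the elements (D), for every $E$. Hence $I'=I$.

**Step 3: $X^-\cong R^-$.** Let $K'=\ker(X^-\to R^-)$. This is a subquotient of $A\otimes\Gamma$, and each $K'(\mathbb C^N)$ is an $\mathfrak{sp}_{2N}$-module.

Let $k\in K'(\mathbb C^N)$ with $N\ge m$, and put $e=(e_1,\dots,e_m)$. The element $\omega(e)k\in X^+$ maps to zero in $R^+$, so it is zero by Step 2. Then (8) gives
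$$D(e)^ak=\omega(e)^2k=0.$$
Lemma 2 shows that $K'=0$. ∎

## 7. The quantum supergroup

Let $n\ge1$ and $\mathcal O=\mathbb C[[\hbar]]$. Let $\mathcal T_\hbar$ be the category of tensor powers of the natural module of the Drinfeld–Jimbo quantisation of $\mathfrak g$ over $\mathcal O$. For even $m$, Lehrer, H. Zhang and R. B. Zhang [LZZ] showed that tangles span the quantum intertwiners $r\to s$ when $r+s<r_0$. Theorem B yields generators and relations in all degrees.

We use two results from [LZZ].

**(K4)** The category $\mathcal T_\hbar$ is braided monoidally equivalent to the Drinfeld category with morphism spaces $\mathcal T(r,s)[[\hbar]]$. The associator and braiding of the latter are the classical ones, multiplied by power series in Casimir tensors with constant term 1. This is [LZZ, §2.4], and rests on work of Etingof–Kazhdan and Geer.

**(K5)** There is a braided monoidal functor $\mathcal K\to\mathcal T_\hbar$ deforming $\mathcal B\to\mathcal T$ [LZZ, §4]. Here $\mathcal K$ is the Birman–Murakami–Wenzl category: framed unoriented tangles over $\mathcal O$, modulo the Kauffman skein, curl and loop relations satisfied by the natural module. As usual, $\mathcal K/\hbar\mathcal K=\mathcal B$, and each $\mathcal K(r,s)$ is spanned by finitely many lifts of Brauer diagrams.

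**Corollary C.** *There is a free, braid-stable submodule $H_\hbar\subset\mathcal T_\hbar(0,r_0)$ deforming $H$, and a lift $\varphi_\hbar:H_\hbar\otimes H_\hbar\to\mathcal K(0,2r_0)$ of $\varphi$, with the following property. The category $\mathcal T_\hbar$ is the braided monoidal category obtained from $\mathcal K$ by adjoining $H_\hbar$, subject to* (P1) *for braids,* (P2), *and* (P3) *with $\varphi_\hbar$ in place of $\varphi$.*

We do not claim a closed formula for $\varphi_\hbar$.

*Proof.* Work in the Drinfeld category of (K4). Its associator and braiding are $\mathrm{OSp}(V)$-equivariant. So are the cup and cap, since $r_0>2$. The splitting of morphisms into invariant and determinant parts is therefore a $\mathbb Z/2$-grading $\mathcal T_\hbar^+\oplus\mathcal T_\hbar^-$, compatible with composition and tensor product. The category $\mathcal K$ maps into $\mathcal T_\hbar^+$.

Put $H_\hbar=\mathcal T_\hbar^-(0,r_0)=H[[\hbar]]$. This module is stable under braids and killed by caps. The tensor product of two of its elements lies in $\mathcal T_\hbar^+(0,2r_0)$.

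By (K1) and Nakayama's lemma, $\mathcal K(0,2r_0)\to\mathcal T_\hbar^+(0,2r_0)$ is surjective. It splits because its target is free, so its kernel surjects onto the classical kernel. Hence the tensor product on $H_\hbar$ lifts to a map $\varphi_\hbar$ that reduces to $\varphi$.

Let $\mathcal P_\hbar$ be the category with the stated presentation. We obtain a functor $\mathcal P_\hbar\to\mathcal T_\hbar$, whose reduction modulo $\hbar$ is the isomorphism of Theorem B. As in Step 1 of §6, the module $\mathcal P_\hbar(0,r)$ is spanned by $\mathcal K(0,r)$ and $\mathcal K(r_0,r)\circ H_\hbar$, so it is finitely generated.

By Nakayama's lemma, $\mathcal P_\hbar(0,r)\to\mathcal T_\hbar(0,r)$ is surjective. It splits because its target is free. Its kernel is then finitely generated and zero modulo $\hbar$, hence zero. Bending strands gives the result for all morphism spaces. ∎
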